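\documentclass[12pt,titlepage]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\begin{document}
\title{On the triangular well as the extreme case of convex and concave
potentials: optimal bounds for the bound-state spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantization condition of the finite triangular well, obtained by L.B.
Castro and A.S. de Castro, is shown to give optimal bounds for whole classes
of potentials. Once the depth and one level of an even convex well are given,
every other level, as well as the number of bound states, lies between the
values for a triangular well and for a square well. For concave wells the
triangular bound is reversed. For convex confining potentials, with or without
symmetry, the ratios of the levels measured from the bottom are never smaller
than the corresponding ratios of the zeros of the Airy function.
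\end{abstract}

Castro and de Castro \cite{cc}, correcting a paper by Rao and Kagali
\cite{rk}, found the quantization condition for a nonrelativistic particle in a
triangular well of finite depth and range. Their result concerns a single
shape, whereas the wells met in applications are at best approximately
triangular. The present paper proves that the same condition constrains the
spectrum of every even convex or concave well, however far from triangular, and
that the constraint cannot be improved. One fits a triangular well to each
level in turn, and the fitted slope turns out to be a monotonic function of the
energy. This gives the bounds (\ref{main}) and (\ref{main2}) on all the levels
and on their number. For infinite depth it also gives the optimal lower bound
(\ref{ratio}) on all eigenvalue ratios of an arbitrary convex potential.

Let us take units in which the Schr\"{o}dinger equation reads
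$\psi''+(E-V)\psi=0$. The well has its bottom $-V_0$ at $x=0$ and vanishes at
infinity. We measure energies from the bottom,
\begin{equation}
U=V+V_0,\qquad \lambda=E+V_0,\qquad \kappa=\sqrt{V_0-\lambda},
\end{equation}
and denote by $\lambda_0<\lambda_1<\dots$ the levels in $(0,V_0)$. In terms of
$U$ and $\lambda$ one may also take $V_0=\infty$, which describes a confining
potential. The triangular well of range $2L$ is $U=\min(f|x|,V_0)$ with
$f=V_0/L$. According to Ref.~\cite{cc}, its levels obey
\begin{equation}
\frac{\Ai'(z_L)+\sqrt{z_L}\,\Ai(z_L)}{\Bi'(z_L)+\sqrt{z_L}\,\Bi(z_L)}=
\begin{cases}
\Ai'(z_0)/\Bi'(z_0) & \text{for even states,}\\
\Ai(z_0)/\Bi(z_0) & \text{for odd states,}
\end{cases}
\label{qc}
\end{equation}
where $z_0=-\lambda/f^{2/3}$ and $z_L=\kappa^2/f^{2/3}$.

A general well is treated one side at a time. On $x\geq0$ we assume that $U$
is nondecreasing, with $U(0)=0$ and $U(\infty)=V_0$, and that it is locally
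absolutely continuous on $[0,b)$, where $b=\sup\{x:U(x)<V_0\}>0$. A jump at
$b$ is allowed; for $V_0=\infty$ it is an impenetrable wall. The side is called
\emph{convex} if $U$ is convex on $[0,b)$, and \emph{concave} if $U$ is concave
on $[0,\infty)$. A well is convex or concave if both its sides are. Thus the
square, trapezoidal and truncated parabolic wells are convex, the well
$V=-V_0e^{-|x|}$ is concave, and the triangular well is both.

For $0<\lambda<V_0$ let $\psi$ be the solution that vanishes at $+\infty$ (at
$b$ if $V_0=\infty$). Its Pr\"{u}fer phase \cite{pru} is defined by
\begin{equation}
\psi=\rho\sin\theta,\qquad \psi'=-\rho\cos\theta,
\end{equation}
with $\theta$ continuous in $x$ and $0<\theta<\pi/2$ at the far right. The
derivatives $\theta'$ and $\rho'$ at a point depend only on $\lambda$ and on
the values of $\theta$, $\rho$ and $U$ at that point. The usual Wronskian
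identity gives
\begin{equation}
\rho(x)^2\,\delta\theta(x)=\int_x^\infty(\delta\lambda-\delta U)\,\psi^2 .
\label{var}
\end{equation}
Thus $\theta(x)$ increases strictly with $\lambda$, and decreases strictly when
the potential is raised to the right of $x$ (Sturm's comparison theorem). If
$\theta^{+}$ and $\theta^{-}$ are the phases at the origin for the right side
and the reflected left side, the $n$th level is given by
\begin{equation}
\theta^{+}(\lambda_n)+\theta^{-}(\lambda_n)=(n+1)\pi .
\label{level}
\end{equation}

We compare a side with two soluble families of potentials on $y\geq0$,
\begin{equation}
\text{ramp:}\quad \min(u+fy,V_0),\qquad\qquad
\text{step:}\quad
\begin{cases}u&\text{for }y<w,\\ V_0&\text{for }y>w.\end{cases}
\end{equation}
Here $u<V_0$, and the step is used only for finite $V_0$. Let $p$ stand for $f$
or $w$, let $\phi(y)$ be the decaying solution, and let $\Theta(u,p,\lambda)$
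and $\rho$ be its phase and amplitude at $y=0$. The function $\Theta$ is
smooth. Denoting partial derivatives by subscripts and the length of the ramp
by $\ell=(V_0-u)/f$, one has from (\ref{var})
\begin{equation}
\begin{aligned}
\text{ramp:}&\quad \rho^2\Theta_u=-\int_0^\ell\phi^2, &
\rho^2\Theta_f&=-\int_0^\ell y\,\phi^2,\\
\text{step:}&\quad \rho^2\Theta_u=-\int_0^w\phi^2, &
\rho^2\Theta_w&=(V_0-u)\,\phi(w)^2 .
\end{aligned}
\label{part}
\end{equation}
As $f$ goes from $\infty$ to $0$, or $w$ from $0$ to $\infty$, $\Theta$
increases from the phase of the constant potential $V_0$ (zero if
$V_0=\infty$) to that of the constant potential $u$ (infinite if $u<\lambda$).
For $0\leq x<b$ and $u=U(x)$, the phase $\theta(x)$ lies strictly between these
limits. Hence there is a unique $p(x,\lambda)$ such that
\begin{equation}
\Theta\bigl(U(x),p(x,\lambda),\lambda\bigr)=\theta(x,\lambda).
\label{match}
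\end{equation}
By the implicit function theorem, $p$ is locally absolutely continuous in $x$
and differentiable in $\lambda$. A convex side lies above its tangent ramp at
$x$, and a concave side lies below it. Sturm's theorem therefore gives
\begin{equation}
f(x,\lambda)\geq U'(x+)\quad\text{(convex)},\qquad
f(x,\lambda)\leq U'(x+)\quad\text{(concave)}.
\label{tan}
\end{equation}
Unless $U$ is itself a ramp, these inequalities are strict at $x=0$, and so
also for small $x>0$.

The aim is to find the sign of $p_\lambda$ at $x=0$. Normalize $\phi$ so that
its value and derivative at $y=0$ are those of $\psi$ at $x$, and define
\begin{equation}
\Delta(x)=\rho^2(\Theta_\lambda-\theta_\lambda)
=\int_0^\infty\phi^2-\int_x^\infty\psi^2 .
\end{equation}
Differentiation of (\ref{match}) with respect to $\lambda$ yields
\begin{equation}
\rho^2\Theta_p\,p_\lambda=-\Delta .
\label{plam}
\end{equation}
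Differentiation with respect to $x$ yields, almost everywhere,
\begin{equation}
\theta'=\Theta_uU'+\Theta_pp',\qquad
\Delta'=(\rho^2)'\Theta_\lambda+\rho^2(\Theta_{\lambda u}U'+\Theta_{\lambda p}p')
+\psi^2 .
\label{dx}
\end{equation}
Now apply (\ref{dx}) to the matched ramp or step itself. The quantities
$\theta'$, $\rho'$ and $\psi$ at $x$ are unchanged and $\Delta$ vanishes
identically. The pair $(U',p')$ is replaced by $(\dot u,\dot p)$, which equals
$(f,0)$ for the ramp and $(0,-1)$ for the step. Subtracting the two versions of
(\ref{dx}) and eliminating $p'-\dot p$, one finds
\begin{equation}
\Delta'=\rho^2\,(U'-\dot u)\,\Theta_p\,
\frac{\partial}{\partial\lambda}\left(\frac{\Theta_u}{\Theta_p}\right),
\label{dD}
\end{equation}
where the last derivative is taken at fixed $u$ and $p$.

Moreover, $\Delta(x)\to0$ as $x\to b$. Suppose first that $U(x)\to V_0$. Then
both integrals in $\Delta$ lie between $\psi(x)^2/(2\kappa)$ and
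$\psi(x)^2/(2\sqrt{U(x)-\lambda})$ for $x$ near $b$, and $\psi$ is bounded
there. Suppose instead that $U$ jumps at $b$. Then $\theta(x)$ tends to the
phase of the constant potential $V_0$, which forces $f\to\infty$ and $w\to0$.
For finite $V_0$ the ramp and the step shrink to zero length, and both
integrals tend to $\psi(b)^2/(2\kappa)$. For $V_0=\infty$ both tend to zero,
since $\int_0^\infty\phi^2=[\psi'^2+(\lambda-u)\psi^2]/f$.

Integrating (\ref{dD}) and using (\ref{part}), we obtain
\begin{align}
\text{ramp:}\quad \Delta(0)&=\int_0^b(f-U')\,\frac{M_\lambda}{M}
\left(\int_0^\ell\phi^2\right)dx, &
M&=\frac{\int_0^\ell y\,\phi^2}{\int_0^\ell\phi^2},\label{idr}\\
\text{step:}\quad \Delta(0)&=\int_0^bU'\,\phi(w)^2\,K_\lambda\,dx, &
K&=\frac{\int_0^w\phi^2}{\phi(w)^2}.\label{ids}
\end{align}
The problem is thereby reduced to two properties of the soluble potentials,
\begin{equation}
M_\lambda>0,\qquad K_\lambda<0 .
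\label{key}
\end{equation}
The first says that the mean position of the particle on a ramp moves uphill
as the energy grows.

Both properties are simple when $\phi$ has no node in $y>0$. In that case
(\ref{var}) gives
$\partial_\lambda(\phi_y/\phi)=\phi^{-2}\int_y^\infty\phi^2>0$, so
$\partial_\lambda\ln|\phi|$ is increasing in $y$. Hence $|\phi(y)/\phi(w)|$
decreases with $\lambda$ for $y<w$, and $K_\lambda<0$. Also, $M_\lambda$ is
twice the covariance of the increasing functions $y$ and
$\partial_\lambda\ln|\phi|$ with respect to the normalized weight $\phi^2$ on
$(0,\ell)$, so it is positive.

For a step with a node, put $k=\sqrt{\lambda-u}$ and
$\alpha=\arctan(\kappa/k)$. Then $\phi\propto\cos[k(w-y)-\alpha]$ for $y<w$,
and $2kw>\pi$. With $\xi=2kw-2\alpha$ one has
\begin{equation}
\frac{K}{V_0-u}=\frac{w}{2k^2}+\frac{\sin\xi+\sin2\alpha}{4k^3}.
\end{equation}
Since $d\alpha/dk=-1/\kappa$ and $\cos\xi-\cos2\alpha\leq2\sin^2\alpha$,
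\begin{align}
\frac{4k^4}{V_0-u}\frac{dK}{dk}
&=-2kw(2-\cos\xi)-3\sin\xi-3\sin2\alpha+2\cot\alpha\,(\cos\xi-\cos2\alpha)
\nonumber\\
&\leq-2kw+3-\sin2\alpha<0 .
\end{align}

The ramp with a node is more delicate, because $M$ oscillates and the
inequality becomes marginal at the threshold. Let $V_0$ be finite. Rescale so
that $f=1$, and use the distance $t=\ell-y$ from the edge, with $s=t-\kappa^2$.
In this part of the argument primes denote derivatives with respect to $t$. Let
$\phi$ and $g$ be the solutions of $\phi''+s\phi=0$ with
\begin{equation}
\phi=1,\quad\phi'=\kappa,\quad g=0,\quad g'=1\qquad\text{at }t=0,
\end{equation}
so that $\phi g'-\phi'g=1$. The following formulas, in which $M(t)$ refers to a
ramp of length $t$, are checked by differentiation:
\begin{gather}
A\equiv\phi'^2+s\phi^2=\int_0^t\phi^2,\qquad
B\equiv\phi'g'+s\phi g=\kappa+\int_0^t\phi g,\\
M=\frac1A\int_0^tA=\frac{2s}{3}+\frac{\phi\phi'-\kappa}{3A},\qquad
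3AM'=A+2\phi'^2-\frac{\phi^3\phi'}{A}+\frac{\kappa\phi^2}{A}.
\label{M}
\end{gather}
We must show that $M_\kappa<0$ at fixed $t>t_0$, where $t_0$ is the first
positive zero of $\phi$. The initial conditions are imposed at $s=-\kappa^2$,
and differentiating them gives
\begin{equation}
\partial_\kappa\phi\big|_s=2\kappa^2\phi+g,\qquad
\partial_\kappa g\big|_s=2\kappa(\phi-\kappa g).
\label{dk}
\end{equation}
It follows that $\partial_\kappa A|_s=4\kappa^2A+2B$ and
$\partial_\kappa(\phi\phi'/A)|_s=(A-2\phi'^2)/A^2$. Since
$\partial_\kappa|_t=\partial_\kappa|_s-2\kappa\,\partial_t$, Eq.~(\ref{M})
leads to
\begin{equation}
-\frac32AM_\kappa=\frac{\phi'^2}{A}
+\kappa\left[3AM'-2\kappa^2-\frac BA\right].
\label{Mk}
\end{equation}
It is enough to prove that the bracket is positive for $t\geq t_0$.

For $s>0$ one has $\phi^2\leq A/s$, whence
$|\phi^3\phi'|/A\leq|\phi'|A^{1/2}s^{-3/2}\leq2\phi'^2+A/(8s^3)$. In addition,
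$(B/A)'=-\phi\phi'/A^2$. Therefore
\begin{equation}
3AM'\geq A\left(1-\frac1{8s^3}\right),\qquad
\left(\frac BA+\frac{\phi^2}{2A^2}\right)'=-\frac{\phi^4}{A^3}\leq0 .
\label{two}
\end{equation}
Let $s_0$, $A_0=\phi'^2$ and $\beta=g'/\phi'$ be the values of $s$, $A$ and
$B/A$ at $t_0$. For $t\geq t_0$ we then have $s\geq s_0$, $A\geq A_0$ and
$B/A\leq\beta$, so only these three functions of $\kappa$ need to be estimated.
At $t_0$ one has $g=-1/\phi'$, and (\ref{dk}) gives $ds_0/d\kappa=-g/\phi'$,
$d\phi'/d\kappa=2\kappa^2\phi'+g'$ and
$dg'/d\kappa=2\kappa\phi'-2\kappa^2g'+s_0/\phi'^3$. Hence
\begin{equation}
\frac{ds_0}{d\kappa}=\frac1{A_0},\qquad
\frac{d\beta}{d\kappa}=2\kappa-4\kappa^2\beta-\beta^2+\frac{s_0}{A_0^2}.
\label{ode}
\end{equation}

At $\kappa=0$ the solution $\phi$ is
\begin{equation}
F(t)=1-\frac{t^3}{6}+\frac{t^6}{180}-\frac{t^9}{12960}
+\frac{t^{12}}{1710720}-\dots
\end{equation}
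On $0<t\leq2$ the terms decrease in size from the second one on. Thus
$1-t^3/6<F<1-t^3/6+t^6/180$ there, and the five terms displayed show that
$F(2)<0$. Consequently $6^{1/3}<s_0(0)<2$. For any $\kappa\geq0$ the function
$v=\phi'/\phi-\kappa$ obeys $v'=-t-v^2-2\kappa v$ with $v(0)=0$. So $v\leq0$
and $v'\geq-t-v^2$. Comparison with the Riccati equation for $F'/F$ gives
$\phi\geq e^{\kappa t}F$ up to the first zero of $F$. Hence
\begin{align}
A_0&\geq\int_0^{6^{1/3}}e^{2\kappa t}\left(1-\frac{t^3}{6}\right)^2dt
=\sum_{j=0}^\infty\frac{(2\kappa)^j}{j!}\,
\frac{18\cdot6^{(j+1)/3}}{(j+1)(j+4)(j+7)}\nonumber\\
&>1.16+1.48\kappa+1.33\kappa^2+0.93\kappa^3 .
\label{A0}
\end{align}
By (\ref{ode}), $6^{1/3}<s_0<2+\kappa$, and so $s_0/A_0^2<2$. At $\kappa=0$ one
has $0\leq g\leq t$ on $[0,t_0]$, which gives
\begin{equation}
A_0\beta=\int_0^{t_0}Fg\,dt
\leq\int_0^2t\left(1-\frac{t^3}{6}+\frac{t^6}{180}\right)dt=\frac{10}{9}.
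\end{equation}
Thus $\beta(0)<1$. If $\beta$ ever reached the line $1+\kappa$, its derivative
at the first contact would be at least $1$. But (\ref{ode}) gives there
$d\beta/d\kappa=-1-5\kappa^2-4\kappa^3+s_0/A_0^2<1$. Therefore $\beta<1+\kappa$
for all $\kappa\geq0$. By (\ref{two}) and (\ref{A0}), the bracket in (\ref{Mk})
exceeds
\begin{equation}
\frac{47}{48}A_0-1-\kappa-2\kappa^2
>0.13+\kappa\,(0.44-0.70\kappa+0.91\kappa^2)>0 .
\end{equation}

For $V_0=\infty$ and $f=1$ the solution is $\phi=\Ai(-s)$ with
$s=\lambda-u-y$, and $A=\int_{-\infty}^s\phi^2$. The closed forms in (\ref{M})
hold with the terms in $\kappa$ omitted, and $M_\lambda=M'$ at $s=\lambda-u$. A
node in $y>0$ requires $\lambda-u>2$, and the first inequality in (\ref{two})
then gives $M'>0$. This completes the proof of (\ref{key}).

Write $f(\lambda)$ and $w(\lambda)$ for the matched parameters at $x=0$.
Equations (\ref{part}), (\ref{tan}), (\ref{plam}) and
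(\ref{idr})--(\ref{key}) now give the central result:
\begin{equation}
\frac{df}{d\lambda}>0\ \ \text{(convex side)},\qquad
\frac{df}{d\lambda}<0\ \ \text{(concave side)},\qquad
\frac{dw}{d\lambda}>0\ \ \text{(any side)}.
\label{mono}
\end{equation}
The only exceptions are the ramp, for which $f$ is constant, and the step, for
which $w$ is constant.

Consider an even well of finite depth, and suppose that one level $E_m$ is
known. By (\ref{level}) and (\ref{match}), exactly one triangular well and one
square well of the same depth have $E_m$ as their $m$th level. They have the
slope $f(\lambda_m)$ and the half-width $w(\lambda_m)$, respectively. Denote
their levels by $E_n^{\triangle}$ and $E_n^{\square}$, and their numbers of
bound states by $N^{\triangle}$ and $N^{\square}$. An absent level is assigned
the energy zero. For a convex well and $\lambda>\lambda_m$, (\ref{mono}) shows
that the true phase lies below that of the triangular well and above that of
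the square well. The order is reversed for $\lambda<\lambda_m$. Hence
\emph{the levels $E_n$ and the number $N$ of bound states of every even convex
well satisfy}
\begin{equation}
\begin{gathered}
E_n^{\triangle}\leq E_n\leq E_n^{\square}\quad(n>m),\qquad
E_n^{\square}\leq E_n\leq E_n^{\triangle}\quad(n<m),\\
N^{\square}\leq N\leq N^{\triangle}.
\end{gathered}
\label{main}
\end{equation}
In the same way, \emph{every even concave well satisfies}
\begin{equation}
E_n\leq E_n^{\triangle}\quad(n>m),\qquad
E_n\geq E_n^{\triangle}\quad(n<m),\qquad N\geq N^{\triangle}.
\label{main2}
\end{equation}
Equality for a single bound state with $n\neq m$ forces the well to be the
triangular or the square one. In particular, the depth and any two levels
identify a triangular well among all even convex or concave wells.

The intervals in (\ref{main}) are the exact ranges of $E_n$. To see this, take
the even trapezoidal wells of depth $V_0$ whose floor occupies a fraction
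$\tau\in[0,1]$ of the range, and adjust the range so that the $m$th level is
$E_m$. Then $E_n$ varies continuously with $\tau$ from $E_n^{\triangle}$ to
$E_n^{\square}$.

The bounds are also easy to evaluate. The half-range $L=V_0/f(\lambda_m)$ and
the levels $E_n^{\triangle}$ follow from (\ref{qc}). At the threshold the phase
starts from $\pi/2$ at the edge and passes a further multiple of $\pi/2$ at
each zero of $FF'$. With $\zeta=\frac23t^{3/2}$ one has
$F\propto t^{1/2}J_{-1/3}(\zeta)$ and $F'\propto tJ_{2/3}(\zeta)$, so
\begin{equation}
N^{\triangle}=1+\#\left\{\zeta:\ 0<\zeta<\tfrac23L\sqrt{V_0},\ \
J_{-1/3}(\zeta)J_{2/3}(\zeta)=0\right\}.
\end{equation}
For instance, Ref.~\cite{cc} reports exactly two levels for $V_0L^2=20$, at
$E_0=-0.6251\ldots V_0$ and $E_1=-0.1550\ldots V_0$. Every even convex well
with this value of $E_0/V_0$ therefore has at most one excited state, bound by
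less than $0.156\,V_0$. Every even concave well with this value has an excited
state bound by more than $0.155\,V_0$.

Evenness was used only to make the two slopes equal. For an uneven convex or
concave well, the triangular bounds hold by the same argument for the scalene
well with the slopes $f^{\pm}(\lambda_m)$ of the two sides. A vertical side
($b=0$) counts as convex, with $f=\infty$.

The results take a closed form in the limit of infinite depth. Let $a_j$ and
$a_j'$ be the zeros of $\Ai$ and $\Ai'$, for which the tables \cite{abr} give
$a_1'=-1.0187\ldots$, $a_1=-2.3381\ldots$ and $a_2=-4.0879\ldots$ The levels of
$U=f|x|$ are $f^{2/3}e_n$, with $e_{2j}=|a_{j+1}'|$ and $e_{2j+1}=|a_{j+1}|$.
By (\ref{mono}), \emph{$\lambda_n/e_n$ is nondecreasing in $n$ for an even
convex confining potential, and nonincreasing for an even concave one.}

For convex potentials the symmetry can be dropped and the unknown slopes
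eliminated. Let $\vartheta^{\pm}$ be the angle in the same quadrant as
$\theta^{\pm}$ with $\tan\vartheta^{\pm}=\sqrt\lambda\tan\theta^{\pm}$. A wall
at the origin has $\vartheta=0$. Condition (\ref{level}) holds for the new
angles as well. For the ramp $fy$ the angle is $\Phi(\lambda/f^{2/3})$, where
$\tan\Phi(s)=-\sqrt s\,\Ai(-s)/\Ai'(-s)$ and $\Phi(0)=0$. The Airy equation
gives
\begin{equation}
s\frac{d\Phi}{ds}=s^{3/2}+\frac14\sin2\Phi=\frac32\sqrt s\,M>0 .
\label{Phi}
\end{equation}
Let $h(\vartheta)$ be this quantity expressed in terms of $\vartheta=\Phi(s)$,
with $h(0)=0$. Since $\vartheta^{\pm}=\Phi(\lambda/f^{\pm}(\lambda)^{2/3})$, the
first inequality in (\ref{mono}) becomes
\begin{equation}
\lambda\,\frac{d\vartheta^{\pm}}{d\lambda}\leq h(\vartheta^{\pm}).
\label{side}
\end{equation}
To add the two sides we need
\begin{equation}
h(\vartheta_1)+h(\vartheta_2)<h(\vartheta_1+\vartheta_2)\qquad
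\text{for }0<\vartheta_1\leq\vartheta_2 .
\label{super}
\end{equation}

To prove it, note that (\ref{Phi}) implies
\begin{equation}
h'=\frac32+\frac12\cos2\vartheta-\frac{3\sin2\vartheta}{8h},
\label{h}
\end{equation}
with $h(\pi/2)=|a_1'|^{3/2}=1.028\ldots$ and $h(\pi)=|a_1|^{3/2}=3.575\ldots$
Wherever $h\geq1$ one has $h'\geq3/2-5/8=7/8$, so this bound holds for all
$\vartheta\geq\pi/2$. On $0<\vartheta\leq\pi/2$ put $r=h/\vartheta$ and
$\omega=2\vartheta$. Then
\begin{equation}
h'-r=\vartheta r'=G(r)\equiv
\frac32+\frac12\cos\omega-\frac{3\sin\omega}{4r\omega}-r .
\end{equation}
The function $\omega-3\sin\omega/(2+\cos\omega)$ has the derivative
$(1-\cos\omega)^2/(2+\cos\omega)^2$, so
$3\sin\omega/\omega<2+\cos\omega$. This gives $G(1/2)>0$, and also
$G(2/3)>\frac1{12}+\frac18\cos\omega>0$ for $\omega\leq2$. For
$2\leq\omega\leq\pi$ one has
$G(2/3)\geq\frac56+\frac12\cos\omega-\frac9{16}\sin\omega>0$. Thus $r$ can
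cross the values $1/2$ and $2/3$ only upwards. Near the origin,
$r=\frac12+(c^3-\frac13)\vartheta^2+O(\vartheta^4)$ with
$c=-\Ai'(0)/\Ai(0)=0.729\ldots$, so $r>1/2$ there. At the other end,
$r(\pi/2)=0.654\ldots<2/3$. Hence $1/2<r<2/3$ throughout. As $G$ is concave in
$r$, it is positive in this range. So $r$ is increasing and $h'>r$ on
$(0,\pi/2]$.

If $\vartheta_1\leq\pi/2$, it follows that $h'(\vartheta)>r(\vartheta_1)$ for
every $\vartheta\geq\vartheta_1$. Integration from $\vartheta_2$ to
$\vartheta_1+\vartheta_2$ gives (\ref{super}). If $\vartheta_1>\pi/2$, write
$h=\frac32\vartheta+\frac14\sin2\vartheta-\eta$, so that
$\eta'=3\sin2\vartheta/(8h)$ by (\ref{h}). Because $h$ is increasing, the
changes of $\eta$ over successive quadrants alternate in sign and decrease in
size. For $\vartheta\geq\pi/2$ this gives
\begin{equation}
1.13<\eta(\pi)\leq\eta(\vartheta)\leq\eta(\pi/2)<1.33 .
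\end{equation}
The right side of (\ref{super}) then exceeds the left side by more than
$2(1.13)-1.33-3/4>0$, and (\ref{super}) is proved.

By (\ref{side}) and (\ref{super}), the total angle
$\vartheta=\vartheta^{+}+\vartheta^{-}$ obeys
$\lambda\,d\vartheta/d\lambda\leq h(\vartheta)$. This says that
$\Phi^{-1}(\vartheta(\lambda))/\lambda$ is nonincreasing. At $\lambda_n$ its
numerator is $\Phi^{-1}((n+1)\pi)=|a_{n+1}|$. Therefore \emph{every convex
confining potential $V$, walls included, satisfies}
\begin{equation}
\frac{E_n-\min V}{E_m-\min V}\geq\frac{a_{n+1}}{a_{m+1}}
\qquad\text{for all }n>m\geq0 .
\label{ratio}
\end{equation}
The inequality is strict unless one side is a wall at the minimum and the other
is linear, in which case equality holds for all $m$ and $n$. In particular
$E_1-E_0>0.748\,(E_0-\min V)$. For even convex potentials the constant improves
to $a_1/a_1'-1=1.29\ldots$

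Comparison with earlier work shows that the known optimal bounds on eigenvalue
ratios go in the opposite direction. For nonnegative potentials on an interval
with Dirichlet conditions, Ashbaugh and Benguria \cite{ab1,ab2} proved
$\lambda_n/\lambda_0\leq(n+1)^2$. Horv\'{a}th and Kiss \cite{hk} proved
$\lambda_n/\lambda_m\leq(n+1)^2/(m+1)^2$ for nonnegative single wells. The use
of a Pr\"{u}fer phase to obtain such bounds comes from Refs.~\cite{ab2,hk}, and
the square-well half of (\ref{main}) is a finite-depth counterpart of the
theorem of Ref.~\cite{hk}. Lavine's bound \cite{lav} on the first gap of a
convex potential involves the length of the interval and gives no information
on the whole line. Hall's envelope method (see \cite{gh}) uses tangent
potentials as in (\ref{tan}), but it needs the potential explicitly, as do the
limits of Brau and Calogero \cite{bc} on the number of bound states. Deducing
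spectral properties from convexity alone is a theme of the work of Grosse and
Martin \cite{gm}. The running parameter in (\ref{match}) is in the spirit of
the variable-phase method \cite{cal}. To our knowledge, the monotonicity of the
matched slope, the triangular bounds in (\ref{main}) and (\ref{main2}), and the
inequality (\ref{ratio}) are new.

Some assumption on the shape is indispensable. A sufficiently narrow dip at the
bottom of a single well increases its depth at will while hardly moving the
levels, so the ratio in (\ref{ratio}) can be brought arbitrarily close to $1$.
On the other hand, the odd states of an even well are also the states of a well
bounded by a wall, and the $S$ states of a central potential. The triangular
model of such a system, fitted to the depth and to one level, therefore errs in
a known direction for all the other levels whenever the true potential is
convex or concave and finite at the origin.

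The triangular well thus marks the common boundary of the spectra of convex and
concave wells. Whether it plays the same role for higher partial waves, or for
the Klein--Gordon and Dirac equations, is left open here.

\end{document}
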